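\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Packing and fractionally covering\\ directed triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tuza's conjecture on packing and covering triangles has two fractional relaxations, and so does its directed version.
Cooper, Grzesik, Kabela and Kr\'al' studied the directed relaxation in which the packing is fractional.
We study the other one and show that a directed graph with at most $t$ pairwise arc-disjoint directed triangles
has a fractional cover of its directed triangles of weight at most $5t/3$.
The bound has no error term and needs no density assumption.
It also holds for triangles in $K_4$-free graphs,
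where it improves the bound $9t/5$ of Haxell, Kostochka and Thomass\'e.
Both results follow from an exact formula of the Motzkin--Straus type:
the matching number of a $3$-uniform hypergraph of girth at least four is the maximum of an explicit cubic polynomial.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a graph $G$, let $\nu_t(G)$ be the largest number of edge-disjoint triangles in $G$,
let $\tau_t(G)$ be the smallest number of edges meeting all its triangles, and
let $\tau^*_t(G)$ be the common fractional relaxation of these two parameters.
Tuza~\cite{Tuz90} conjectured that $\tau_t(G)\le 2\nu_t(G)$.
Haxell~\cite{Hax99} proved this with $66/23$ in place of $2$, and
the constant has recently been lowered in~\cite{Yi26,Wan26,Ngu26}, to $8/3$ in the last of these papers.
Krivelevich~\cite{Kri95} proved both fractional versions of the conjecture,
namely $\tau_t(G)\le 2\tau^*_t(G)$ and $\tau^*_t(G)\le 2\nu_t(G)$.
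The second inequality is tight for $K_4$.
Haxell, Kostochka and Thomass\'e~\cite{HaxKT12} showed that $K_4$ is essentially the only reason for this, and
that $\tau^*_t(G)\le 1.8\nu_t(G)$ if $G$ is $K_4$-free.

The same parameters can be defined for directed triangles and arcs of a directed graph $D$.
Answering a question of Tuza, McDonald, Puleo and Tennenhouse~\cite{McDonPT20} proved that
$\tau_t(D)\le 2\nu_t(D)-1$ whenever $D$ has a directed triangle, and they proposed a smaller factor.

\begin{conjecture}[McDonald et al.~\cite{McDonPT20}]
\label{conj}
Every directed multigraph $D$ satisfies $\tau_t(D)\le 1.5\nu_t(D)$.
\end{conjecture}

Cooper, Grzesik, Kabela and Kr\'al'~\cite{CooGKK22} considered the first fractional version of this problem and
proved that $\tau_t(D)\le 1.8\tau^*_t(D)$; see Yuster~\cite{Yus23} for an extension to other directed subgraphs.
To pass to integral packings, they used the estimate $\tau^*_t(D)\le\nu_t(D)+o(n^2)$
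for $n$-vertex directed graphs~\cite{NutY07},
which gives no information unless $\nu_t(D)$ is close to quadratic.
Our main result concerns this second step and applies at every density.
We are not aware of an earlier bound of this kind with a factor smaller than $2$.

\begin{theorem}
\label{thm:main}
Every directed graph $D$ satisfies $\tau^*_t(D)\le\frac{5}{3}\nu_t(D)$.
\end{theorem}

The same argument improves the bound of Haxell, Kostochka and Thomass\'e.

\begin{theorem}
\label{thm:K4}
Every $K_4$-free graph $G$ satisfies $\tau^*_t(G)\le\frac{5}{3}\nu_t(G)$.
\end{theorem}

In both settings, the triangles form a $3$-uniform hypergraph of girth at least four
(the definitions are in Section~\ref{sec:prelim}).
We obtain Theorems~\ref{thm:main} and~\ref{thm:K4} in Section~\ref{sec:fract}
from the following formula for the matching number $\nu(H)$ of such a hypergraph,
which is proven in Section~\ref{sec:cubic}.

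\begin{theorem}
\label{thm:cubic}
If $H$ is a $3$-uniform hypergraph of girth at least four, then $\nu(H)$ is equal to the maximum of
\[\Phi(x)=\frac32\sum_{e\in E(H)}x(e)+\sum_{e\in E(H)}x(e)^3-\frac12\sum_{v\in V(H)}\Bigl(\sum_{e\ni v}x(e)\Bigr)^3\]
over all functions $x:E(H)\to[0,\infty)$.
\end{theorem}

Theorem~\ref{thm:cubic} is modelled on the quadratic formula of Motzkin and Straus~\cite{MotS65} for the clique number.
Its proof deletes an edge together with all edges meeting it and averages the resulting loss.
This is the method used by Shearer~\cite{She83} for independent sets in triangle-free graphs, and
in a weighted form by Martinsson and Steiner~\cite{MarS25}.
In Section~\ref{sec:fract}, we also use the small support of an extreme fractional matching.
This idea is due to F\"uredi~\cite{Fur81},
whose theorem gives the factor $2$ for all $3$-uniform hypergraphs not containing the Fano plane.

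We stress that our results fall short of Conjecture~\ref{conj}.
They do not improve the factor $2$ between $\tau_t(D)$ and $\nu_t(D)$,
the constant $5/3$ is larger than $1.5$, and we do not allow parallel arcs.
In Section~\ref{sec:lower}, we observe that the best constant in Theorem~\ref{thm:main} is at least $5/4$,
even for $n$-vertex directed graphs with $n^{2-o(1)}$ arc-disjoint directed triangles.

\section{Preliminaries}
\label{sec:prelim}

Directed graphs in this paper have no loops and no parallel arcs,
but two vertices may be joined by an arc in each direction.
A triangle of a directed graph is always a directed one.

Let $H$ be a finite $3$-uniform hypergraph with vertex set $V(H)$ and edge set $E(H)$.
A \emph{matching} is a set of pairwise disjoint edges, and $\nu(H)$ is the largest size of a matching.
Given a function $x:E(H)\to[0,\infty)$,
the \emph{load} of a vertex $v$ is $\ell(v)=\sum_{e\ni v}x(e)$.
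The function $x$ is a \emph{fractional matching} if all loads are at most one, and
$\nu^*(H)$ is the maximum of $\sum_e x(e)$ over all fractional matchings.
A \emph{fractional cover} assigns non-negative weights to the vertices so that every edge has total weight at least one.
By the duality of linear programming, the minimum total weight of a fractional cover is also $\nu^*(H)$.

We say that $H$ has \emph{girth at least four} if
any two edges share at most one vertex and
no three edges pairwise intersect in three distinct vertices.
For an edge $e$, let $N(e)$ be the set of edges other than $e$ that meet $e$.
The girth will be used through the following property.
\begin{itemize}
\item[$(*)$] Every edge of $N(e)$ has exactly one vertex in $e$, and
every vertex outside $e$ lies in at most one edge of $N(e)$.
\end{itemize}
Indeed, two edges of $N(e)$ with a common vertex outside $e$
can meet $e$ neither in the same vertex nor in different vertices.

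The \emph{triangle hypergraph} of a directed graph $D$ has the arcs of $D$ as its vertices and
the triangles of $D$ as its edges.
If $H$ is this hypergraph, then $\nu_t(D)=\nu(H)$, and we define $\tau^*_t(D)=\nu^*(H)$.
Undirected graphs are treated in the same way.

\begin{lemma}
\label{lm:girth}
The triangle hypergraph of a directed graph, or of a $K_4$-free graph, has girth at least four.
\end{lemma}

\begin{proof}
In both cases, a triangle is determined by any two of its arcs or edges.
Suppose that two further triangles meet a triangle $T$ in two different arcs or edges.
We can denote the three triangles by $T=uvw$, $uva$ and $vwb$, where $a\ne w$ and $b\ne u$.
In the directed case, none of the arcs $uv$, $va$ and $au$ is among the arcs $vw$, $wb$ and $bv$.
In the undirected case, the triangles $uva$ and $vwb$ can share an edge only if $a=b$, and
then $u$, $v$, $w$ and $a$ induce $K_4$.
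\end{proof}

\section{A cubic formula for packing}
\label{sec:cubic}

In this section, we prove Theorem~\ref{thm:cubic}.
Fix a $3$-uniform hypergraph $H$ of girth at least four.
We call a function $x:E(H)\to(0,\infty)$ \emph{stationary} if all partial derivatives of $\Phi$ vanish at $x$, that is, if
\begin{equation}
\sum_{v\in e}\ell(v)^2=1+2x(e)^2\qquad\mbox{for every $e\in E(H)$.}
\label{eq:stat}
\end{equation}
Let $x$ be stationary.
The \emph{surplus} of an edge $e$ at a vertex $v\in e$ is the non-negative number $\ell(v)/x(e)-1$.
If $\alpha$, $\beta$ and $\gamma$ are the three surpluses of $e$, we set
\[s_1(e)=\alpha+\beta+\gamma,\qquad s_2(e)=\alpha\beta+\beta\gamma+\gamma\alpha,\qquad s_3(e)=\alpha\beta\gamma,\]
and we omit the argument when the edge is clear.
For $f\in N(e)$ with $f\setminus e=\{v,w\}$, we set
\[\sigma(e,f)=\ell(v)+\ell(w)-2x(f).\]
Finally, the \emph{loss} $L(e)$ is the amount by which $\Phi$ decreases
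when the value of $x$ is changed to zero on $e$ and on all edges of $N(e)$.
Our goal is to find an edge with loss at most one.
The first lemma bounds the loss of an arbitrary edge.

\begin{lemma}
\label{lm:loss}
If $x$ is stationary, then every edge $e$ satisfies
\[\frac23\bigl(L(e)-1\bigr)\le\sum_{f\in N(e)}x(f)^2\sigma(e,f)-x(e)^3\left(2s_2-2s_3+\frac{s_2^2}{1+s_1}\right).\]
\end{lemma}

\begin{proof}
The change turns the loads of the vertices of $e$ to zero.
By $(*)$, it decreases the load of a vertex $v\in f\setminus e$, $f\in N(e)$, by exactly $x(f)$.
No other loads are affected. Hence,
\begin{align*}
L(e)={}&\sum_{f\in N(e)\cup\{e\}}\left(\frac32x(f)+x(f)^3\right)-\frac12\sum_{u\in e}\ell(u)^3\\
&-\frac12\sum_{f\in N(e)}\;\sum_{v\in f\setminus e}\left(3\ell(v)^2x(f)-3\ell(v)x(f)^2+x(f)^3\right).
\end{align*}
By \eqref{eq:stat}, every edge $f$ satisfies
\[\frac32x(f)+x(f)^3=\frac32x(f)\sum_{v\in f}\ell(v)^2-2x(f)^3.\]
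After this substitution, the terms $\frac32x(f)\ell(u)^2$ with $u\in e$ add up to $\frac32\sum_{u\in e}\ell(u)^3$, and
those with a vertex outside $e$ cancel. We are left with
\begin{equation}
L(e)=\sum_{u\in e}\ell(u)^3-2x(e)^3+\frac32\sum_{f\in N(e)}x(f)^2\sigma(e,f).
\label{eq:loss}
\end{equation}

Let $\alpha$, $\beta$ and $\gamma$ be the surpluses of $e$, and let $S=1+s_1$.
Using $\alpha^2+\beta^2+\gamma^2=s_1^2-2s_2$ and $\alpha^3+\beta^3+\gamma^3=s_1^3-3s_1s_2+3s_3$, we get
\begin{equation}
\sum_{u\in e}\ell(u)^3-2x(e)^3=x(e)^3\left(S^3-3s_2S-3s_2+3s_3\right),
\label{eq:cubes}
\end{equation}
and we can rewrite \eqref{eq:stat} as $1=x(e)^2(S^2-2s_2)$.
Since $(1-t)^{3/2}\ge 1-\frac32t+\frac38t^2$ for $t\in[0,1]$, the choice $t=2s_2/S^2$ gives
\begin{equation}
1=x(e)^3\left(S^2-2s_2\right)^{3/2}\ge x(e)^3\left(S^3-3s_2S+\frac{3s_2^2}{2S}\right).
\label{eq:one}
\end{equation}
The lemma follows by substituting \eqref{eq:cubes} into \eqref{eq:loss} and subtracting \eqref{eq:one}.
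\end{proof}

We call an edge \emph{dominant} if $s_2^2<2s_3(1+s_1)$.
If there is no dominant edge, then averaging the bound of Lemma~\ref{lm:loss} will give an edge with loss at most one.
On the other hand, a dominant edge will turn out to have such a loss itself.
To show this, we need an elementary inequality.

\begin{lemma}
\label{lm:ineq}
Let $\alpha\ge\beta\ge\gamma\ge 0$ be reals whose elementary symmetric polynomials $s_1$, $s_2$ and $s_3$
satisfy $s_2^2<2s_3(1+s_1)$. Set
\begin{align*}
A&=\beta+\gamma+\tfrac14(\beta-\gamma)^2,\\
B&=\tfrac14\left(2\alpha+2\gamma+\alpha^2+\gamma^2+2\beta^2\right),\\
C&=\tfrac14\left(2\alpha+2\beta+\alpha^2+\beta^2+2\gamma^2\right).
\end{align*}
Then $\alpha<1$ and
\[\alpha A+\beta B+\gamma C\le 2s_2-2s_3+\frac{s_2^2}{1+s_1}.\]
\end{lemma}

\begin{proof}
Let $b=\beta+\gamma$ and $p=\beta\gamma$. Note that $b\le 2\alpha$ and $p\le b^2/4\le\alpha b/2$.
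Since $s_2^2=\alpha^2(\beta^2+\gamma^2)+p^2+2s_1s_3$, the assumption says that
\begin{equation}
\alpha^2(\beta^2+\gamma^2)+p^2<2\alpha p.
\label{eq:dom}
\end{equation}
In particular, $\alpha$ and $p$ are positive.
Combining \eqref{eq:dom} with $\beta^2+\gamma^2\ge 2p$, we obtain
\begin{equation}
p<2\alpha(1-\alpha),
\label{eq:p}
\end{equation}
and so $\alpha<1$.

Let $\Delta$ be four times the difference between the right side and the left side of the inequality to be proven.
Expanding the terms gives
\[\Delta=\alpha b(2-\alpha)+4p-pb-6\alpha p-\alpha(\beta^2+\gamma^2)-2(\beta^3+\gamma^3)+\frac{4s_2^2}{1+s_1}.\]
By \eqref{eq:dom}, we have
\[\alpha(\beta^2+\gamma^2)+2(\beta^3+\gamma^3)\le 3\alpha(\beta^2+\gamma^2)\le 6p-\frac{3p^2}{\alpha}.\]
In addition, $s_2^2\ge 3s_1s_3=3\alpha ps_1$. Therefore,
\begin{equation}
\Delta\ge\alpha b(2-\alpha)-p(2+b)+\frac{3p^2}{\alpha}+6\alpha p\cdot\frac{s_1-1}{s_1+1}.
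\label{eq:Delta}
\end{equation}
There are two cases.
\begin{itemize}
\item Suppose that $s_1\le 1$.
We have $p(2+b)\le\alpha b(1+b/2)$.
Since $3b/2\le s_1$, we also have $6\alpha p\le\frac32\alpha b^2\le\alpha b(1+s_1)$.
Hence, \eqref{eq:Delta} gives
\[\Delta\ge\alpha b\bigl(2-\alpha-(1+b/2)-(1-s_1)\bigr)=\alpha b^2/2\ge 0.\]
\item Suppose that $s_1>1$.
The last term in \eqref{eq:Delta} is positive, and \eqref{eq:p} gives $\alpha b(2-\alpha)\ge\alpha b+pb/2$. Hence,
\[\Delta\ge(\alpha b-2p)+\frac{3p^2}{\alpha}-\frac{pb}{2}.\]
The first two terms are non-negative.
If $6p\ge\alpha b$, then the second one is at least $pb/2$.
Otherwise, the first one is at least $4p$, which exceeds $pb/2$ as $b<2$.
\end{itemize}
So $\Delta\ge 0$ in both cases.
\end{proof}

\begin{lemma}
\label{lm:dominant}
If $x$ is stationary and $e$ is a dominant edge, then $L(e)\le 1$.
\end{lemma}

\begin{proof}
Let $\alpha\ge\beta\ge\gamma$ be the surpluses of $e$ at its vertices $u_1$, $u_2$ and $u_3$, respectively, and
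let $A$, $B$ and $C$ be as in Lemma~\ref{lm:ineq}.
For $f\in N(e)$, set
\[z_f=\frac{x(f)}{x(e)}\qquad\mbox{and}\qquad\sigma_f=\frac{\sigma(e,f)}{x(e)}.\]
The values $z_f$ sum to $\alpha$ over the edges of $N(e)$ containing $u_1$,
to $\beta$ over those containing $u_2$, and to $\gamma$ over those containing $u_3$.

Consider an edge $f\in N(e)$ containing $u_1$.
Write the loads of its other two vertices as $x(e)(z_f+a)$ and $x(e)(z_f+a')$, so that $a,a'\ge 0$ and $a+a'=\sigma_f$.
The equations \eqref{eq:stat} for $e$ and $f$ both contain the term $\ell(u_1)^2$, and subtracting them gives
\[2z_f\sigma_f+a^2+(a')^2=2\beta+2\gamma+\beta^2+\gamma^2.\]
Consequently,
\begin{equation}
2z_f\sigma_f+\frac{\sigma_f^2}{2}\le 2\beta+2\gamma+\beta^2+\gamma^2.
\label{eq:neighbor}
\end{equation}
If $\sigma_f\ge\beta+\gamma$, then \eqref{eq:neighbor} implies that $z_f\sigma_f\le A$.
If $\sigma_f<\beta+\gamma$, then the same conclusion follows from $z_f\le\alpha<1$.

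Next, consider an edge $f\in N(e)$ containing $u_2$.
Since $\sigma_f^2/2\ge 2z_f\sigma_f-2z_f^2$, the analogue of \eqref{eq:neighbor} for $u_2$ gives
\[4z_f\sigma_f\le 2\alpha+2\gamma+\alpha^2+\gamma^2+2z_f^2.\]
As $z_f\le\beta$, we get $z_f\sigma_f\le B$.
In the same way, $z_f\sigma_f\le C$ for every edge $f\in N(e)$ containing $u_3$.

Summing these bounds, we obtain
\[\sum_{f\in N(e)}x(f)^2\sigma(e,f)=x(e)^3\sum_{f\in N(e)}z_f^2\sigma_f\le x(e)^3(\alpha A+\beta B+\gamma C).\]
Lemmas~\ref{lm:loss} and~\ref{lm:ineq} now imply that $L(e)\le 1$.
\end{proof}

We can now prove the formula.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The sum of the cubes of the loads is at least $3\sum_e x(e)^3$.
Hence, $\Phi(x)\le\frac12\sum_e\left(3x(e)-x(e)^3\right)$, and so $\Phi$ attains its maximum.
If $x$ is the indicator function of a matching, then $\Phi(x)$ is the size of this matching.
It remains to show that the maximum is at most $\nu(H)$,
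which we do by induction on the number of edges.
There is nothing to prove if $H$ has no edges.

Let $x$ be a function maximizing $\Phi$.
If $x(e)=0$ for some edge $e$, we apply induction to the hypergraph obtained by deleting $e$.
Otherwise, $x$ is stationary.
It is then enough to find an edge $e$ with $L(e)\le 1$.
Indeed, let $H'$ be obtained from $H$ by deleting $e$ and all edges of $N(e)$.
Induction gives $\Phi(x)-L(e)\le\nu(H')$, and
$\nu(H')\le\nu(H)-1$ since $e$ can be added to any matching of $H'$.

By Lemma~\ref{lm:dominant}, we may assume that no edge is dominant.
For a fixed edge $f$ and a vertex $u\in f$,
the values of $x$ on the other edges containing $u$ sum to $\ell(u)-x(f)$.
So, if $\alpha$, $\beta$ and $\gamma$ are the surpluses of $f$, then
\[\sum_{e\in N(f)}x(e)\sigma(e,f)
=x(f)^2\bigl(\alpha(\beta+\gamma)+\beta(\alpha+\gamma)+\gamma(\alpha+\beta)\bigr)=2x(f)^2s_2(f).\]
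We multiply the inequality of Lemma~\ref{lm:loss} by $x(e)$, sum over all edges $e$, and
use this identity to evaluate the double sum.
The terms $2x(e)^4s_2(e)$ cancel, and we obtain
\[\frac23\sum_{e\in E(H)}x(e)\bigl(L(e)-1\bigr)\le\sum_{e\in E(H)}x(e)^4\left(2s_3(e)-\frac{s_2(e)^2}{1+s_1(e)}\right).\]
As no edge is dominant, the right side is at most zero.
Hence, some edge $e$ satisfies $L(e)\le 1$.
\end{proof}

\section{Fractional covering}
\label{sec:fract}

By Lemma~\ref{lm:girth}, Theorems~\ref{thm:main} and~\ref{thm:K4} are special cases of the next theorem.

\begin{theorem}
\label{thm:gap}
Every $3$-uniform hypergraph $H$ of girth at least four satisfies $\nu^*(H)\le\frac53\nu(H)$.
\end{theorem}

\begin{proof}
We may assume that $H$ has an edge.
Let $m$ be an optimal fractional matching that is an extreme point of the polytope of fractional matchings.
Write $W=\nu^*(H)$, let $\ell$ denote the loads with respect to $m$, and
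let $k$ be the number of edges $e$ with $m(e)>0$.

An extreme point satisfies at least $\lvert E(H)\rvert$ of the defining inequalities with equality.
Only $\lvert E(H)\rvert-k$ of these are of the form $m(e)\ge 0$,
so at least $k$ vertices have load one.
The loads sum to $3W$, and therefore $k\le 3W$.
By the power mean inequality,
\[\sum_{e\in E(H)}m(e)^3\ge\frac{W^3}{k^2}\ge\frac{W}{9}.\]
Since all loads are at most one, we also have
\[\sum_{v\in V(H)}\ell(v)^3\le\sum_{v\in V(H)}\ell(v)=3W.\]
We apply Theorem~\ref{thm:cubic} to the function $x=\frac35m$ and get
\[\nu(H)\ge\Phi(x)\ge\frac32\cdot\frac35\,W+\frac{27}{125}\left(\frac{W}{9}-\frac{3W}{2}\right)
=\frac{9}{10}W-\frac{3}{10}W=\frac35W,\]
as required.
\end{proof}

\section{Constructions}
\label{sec:lower}

We finish with examples that limit possible improvements of our bounds.
Let $D_5$ be the carousel tournament considered in~\cite{McDonPT20}:
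its vertices are the residues modulo five, and its arcs lead from $i$ to $i+1$ and to $i+2$.
It has five triangles, which can be ordered cyclically so that exactly the consecutive ones share an arc.
Hence, $\nu_t(D_5)=2$ and $\tau^*_t(D_5)=5/2$.
The wheel with five spokes has the same triangle hypergraph.
So the constants in Theorems~\ref{thm:main} and~\ref{thm:K4} cannot be smaller than $5/4$.

For hypergraphs, there is a better example.
The generalized Petersen graph $P(7,2)$ is cubic and triangle-free, and
it has $14$ vertices and independence number five, see~\cite{Sta79}.
Let $H$ be the hypergraph whose vertices are the edges of this graph and
whose edges are the triples of edges with a common end.
Then $H$ has girth at least four, $\nu(H)=5$ and $\nu^*(H)=7$.
So the best constant in Theorem~\ref{thm:gap} lies between $7/5$ and $5/3$.

Recall that $\tau^*_t(D)/\nu_t(D)$ tends to one if $\nu_t(D)$ is quadratic in the number of vertices~\cite{NutY07}.
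The construction of Ruzsa and Szemer\'edi~\cite{RuzS78} shows that this fails just below the quadratic range.
The argument is standard, and we give it for the reader's convenience.

\begin{theorem}
\label{thm:RS}
There are $n$-vertex directed graphs $D$ with $\nu_t(D)=n^{2-o(1)}$ and $\tau^*_t(D)=\frac54\nu_t(D)$.
\end{theorem}

\begin{proof}
Let $N=\lfloor n/25\rfloor$.
By the construction of Behrend~\cite{Beh46}, in the form given in~\cite{Alo02},
there is a set $R\subseteq\{1,\ldots,N\}$ of size $N^{1-o(1)}$ such that
every solution of $r_1+\cdots+r_{12}=12r$ in $R$ has all its terms equal.

The vertices of $D$ are the pairs $(i,j)$ with $0\le i\le 4$ and $1\le j\le 5N$,
together with $n-25N$ isolated vertices.
For every $a\in\{1,\ldots,N\}$ and $r\in R$,
we place a copy of $D_5$ on the five vertices $(i,a+ir)$, $0\le i\le 4$.
Any two of these vertices determine $a$ and $r$, so different copies share at most one vertex.

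The vertices of a triangle of $D$ have three different first coordinates, say $i_1<i_2<i_3$.
The values $r$, $r'$ and $r''$ of the copies containing its three arcs, taken in a suitable order, satisfy
\[(i_2-i_1)r+(i_3-i_2)r'=(i_3-i_1)r''.\]
Since $i_3-i_1$ divides $12$, the choice of $R$ implies that $r=r'=r''$,
and so the triangle lies within a single copy.
We conclude that $\nu_t(D)=2N\lvert R\rvert$ and $\tau^*_t(D)=\frac52N\lvert R\rvert$.
\end{proof}

\end{document}
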